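\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\relint}{relint}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\K}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sst}{\mathrm{ss}}
\numberwithin{equation}{section}

\begin{document}

\title{GIT chambers and charts on toric Chow quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craw and Maclagan proved that coning the GIT chamber decomposition of
a subtorus action on a quasiprojective toric variety produces the fan
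of the toric Chow quotient of a dual affine toric variety. We give a
short proof, which attaches to each linearization an affine chart of
that Chow quotient and reads off its cone. The argument makes no use
of fiber fans, and it also describes the quotient before
normalization.
\end{abstract}

\maketitle

\section{Introduction}

Consider a full-dimensional lattice polyhedron $P\subseteq\Q^n$ and its
toric variety $X_P$ over an algebraically closed field $\K$. A subtorus
$T_L=\Spec\K[L]$ of the dense torus corresponds to a surjection of
lattices $\pi\colon\Z^n\to L$. Each point of $Q:=\pi(P)$ linearizes the
action of $T_L$, and comparing semistable loci cuts $Q$ into the cells
of the GIT chamber decomposition, as studied by Thaddeus~\cite{Tha}.
Place $Q$ at height one in $L_\Q\oplus\Q$, and let $\Sigma$ consist of
the closed cones over the cells together with their faces.

Write $\widetilde P\subseteq\Q^n\oplus\Q$ for the closed cone over
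$P\times\{1\}$, put $\widetilde\pi:=\pi\oplus\mathrm{id}_\Z$, and let
$\widetilde\pi^\vee$ be the map restricting linear forms to
$\ker\widetilde\pi$. Our purpose is to give a simpler proof of the
following theorem of Craw--Maclagan~\cite[Theorem~1.1]{CM} (see
Section~\ref{s:quotients} for the definitions).

\begin{theorem}\label{t:main}
Let $P':=(\widetilde P)^\vee$, and let $L'$ be the image of the lattice
map $\widetilde\pi^\vee$. Then the normalization of the toric Chow
quotient $X_{P'}/T_{L'}$ is the toric variety with fan $\Sigma$.
\end{theorem}

Chow quotients of projective toric varieties, and their description by
intersections of projected cones, go back to
Kapranov--Sturmfels--Zelevinsky~\cite{KSZ}. The proof of
Theorem~\ref{t:main} in \cite{CM} has three stages. The toric Chow
quotient is built by iterated fiber products, and its fan is shown to be
the fiber fan, the common refinement of the normal fans of the fibers of
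$P'$. A duality between faces of fibers then converts the fiber fan into
a subdivision by projected faces. Finally, a theorem of Thaddeus
identifies that subdivision with the GIT decomposition. The first stage
can be shortened using Chuvashova--Pechenkin~\cite[Proposition~2.3]{CP},
where the fan of an orbit closure in a product is computed from the fans
of the factors. The last can be replaced by the theory of orbit cones of
Berchtold--Hausen~\cite[Section~2]{BH}. This combination is the shortest
earlier route that we know. It still requires one to find the fan of
every GIT quotient of $X_{P'}$ and then to identify their common
refinement.

We do neither. For a face $F$ of $\widetilde P$, the cone
$\widetilde\pi(F)$ has two meanings. It is the set of linearizations for
which the orbit of $F$ is semistable, and it is the cone of an affine
chart in a GIT quotient of $X_{P'}$. Fix a linearization and intersect
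the cones $\widetilde\pi(F)$ that contain it. With the first meaning
this gives a GIT cell. With the second it amounts to taking a product of
charts, which gives a chart of the Chow quotient. Two short polyhedral
lemmas make this precise. No theorem on variation of GIT is needed, and
even the fact that $\Sigma$ is a fan comes out of the proof.

The same argument gives the affine form of the result,
\cite[Theorem~1.2]{CM}.

\begin{theorem}[Affine duality]\label{t:affine}
Suppose that $P$ is a cone. Let $P':=P^\vee$, and let $L'$ be the image
of the restriction map $\pi^\vee\colon(\Z^n)^*\to(\ker\pi)^*$. Then
\begin{enumerate}
\item[\one] the cones in the fan of $X_P/T_L$ are the GIT cells for
$T_{L'}$ acting on $X_{P'}$;
\item[\two] the cones in the fan of $X_{P'}/T_{L'}$ are the GIT cells
for $T_L$ acting on $X_P$.
\end{enumerate}
\end{theorem}

A special case of part \one\ is attributed in \cite{CM} to
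Altmann--Hausen~\cite{AH}. The ingredients of our proof are also
familiar, although we prove them here. Lemma~\ref{l:semistable} is the
toric case of the orbit cone criterion of \cite{BH}.
Lemma~\ref{l:dual}\one\ is the usual description of localization at a
face \cite[Section~1.2]{Ful}, and is dual to \cite[Lemma~2.5]{CM}.
Lemma~\ref{l:dual}\two\ is complementary slackness from linear
programming. The treatment of the Chow quotient as a closure follows
\cite{AH,BHK,CP}. What we add is the chart-by-chart argument of
Proposition~\ref{p:charts}.

Section~\ref{s:polyhedral} proves the two polyhedral lemmas.
Sections~\ref{s:GIT} and~\ref{s:Chow} explain the two meanings of a
projected face, and Section~\ref{s:proofs} puts them together.

\section{Polyhedral geometry}\label{s:polyhedral}

\subsection{Conventions}

Vector spaces are over $\Q$. Cones are polyhedral, and need be neither
pointed nor full-dimensional. We write $\sigma^\vee$ for the dual of a
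cone $\sigma$ and $\relint\sigma$ for its relative interior.

Fix a surjection of lattices $\pi\colon\Lambda\to L$ and a cone
$C\subseteq\Lambda_\Q$. Setting $L':=(\ker\pi)^*$ gives an exact
sequence
\[
0\longrightarrow L^*\longrightarrow\Lambda^*
\xrightarrow{\ \pi^\vee\ }L'\longrightarrow0 .
\]
We regard $L^*$ as a sublattice of $\Lambda^*$, so that
$\langle m,x\rangle=\langle m,\pi(x)\rangle$ for $m\in L^*_\Q$. The pair
$(C^\vee,\pi^\vee)$ is of the same kind as $(C,\pi)$, and dualizing
again returns $(C,\pi)$. The faces of $C$ are the cones
\[
F_u:=C\cap u^\perp,\qquad u\in C^\vee .
\]

\subsection{Projected faces}

For $v\in\pi(C)$ define
\[
\sigma(v):=\bigcap_{F\,:\,v\in\pi(F)}\pi(F),
\]
where $F$ runs over faces of $C$.

\begin{lemma}\label{l:relint}
We have $v\in\relint\sigma(v)$.
\end{lemma}

\begin{proof}
A face $\tau$ of $\pi(F)$ is the image of the face $F\cap\pi^{-1}(\tau)$
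of $C$. Hence $\sigma(v)$ is already the intersection of those $\pi(F)$
that contain $v$ in their relative interior. Near $v$ each of these
agrees with a linear subspace, and therefore so does $\sigma(v)$.
\end{proof}

\begin{lemma}\label{l:dual}\leavevmode
\begin{enumerate}
\item[\one] Let $u\in C^\vee$ and $m\in L^*_\Q$. Then
$m\in\pi(F_u)^\vee$ if and only if $m+ku\in C^\vee$ for some integer
$k>0$.
\item[\two] Let $v\in\pi(C)$ and $w\in\pi^\vee(C^\vee)$. Then there is
$u\in C^\vee$ with $\pi^\vee(u)=w$ and $v\in\pi(F_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \one, test $m+ku$ on a finite set of generators of $C$. On the
generators outside $F_u$ it is positive for large $k$. The remaining
generators generate $F_u$, and on them it agrees with $m$ for every $k$.

For \two, write $v=\pi(x)$ with $x\in C$. The function
$\langle\,\cdot\,,x\rangle$ is nonnegative on the nonempty polyhedron
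$C^\vee\cap(\pi^\vee)^{-1}(w)$, so it attains its minimum there at some
point $u$. If $m\in\pi(F_u)^\vee$, then by \one\ some $u+m/k$ lies in
the same polyhedron, and so
$\langle m,v\rangle=\langle m,x\rangle\geq0$. Thus
$v\in\pi(F_u)^{\vee\vee}=\pi(F_u)$.
\end{proof}

\section{Quotients by subtori}\label{s:quotients}

\subsection{Semistable points and GIT cells}\label{s:GIT}

The map $\pi$ grades $\K[C\cap\Lambda]$ by $L$, so $T_L$ acts on
$X_C:=\Spec\K[C\cap\Lambda]$. For $v\in L_\Q$, the \emph{semistable
locus} $X_C^\sst(v)$ is the set of points at which some function of
degree $jv$, with $j$ a positive integer, does not vanish. The
\emph{GIT cell} of $v\in\pi(C)$ is
\[
\{v'\in L_\Q : X_C^\sst(v)\subseteq X_C^\sst(v')\}.
\]

Recall the orbit--face correspondence: the monomials that do not vanish
at a point $p\in X_C$ are those with exponent in a certain face $F(p)$
of $C$, and every face arises in this way.

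\begin{lemma}\label{l:semistable}
A point $p$ lies in $X_C^\sst(v)$ if and only if $v\in\pi(F(p))$.
Consequently,
\begin{enumerate}
\item[\one] the GIT cell of $v\in\pi(C)$ is $\sigma(v)$;
\item[\two] there are finitely many semistable loci, and
$X_C^\sst(v')\subseteq X_C^\sst(v)$ for all $v'$ sufficiently close to
$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded pieces are spanned by monomials. So $p$ is semistable exactly
when a positive multiple of $v$ is the image of a lattice point of
$F(p)$, that is, when $v\in\pi(F(p))$. Part \one\ follows at once, and
\two\ holds because the cones $\pi(F)$ are closed and finite in number.
\end{proof}

For a polyhedron $P$ we have
$X_P=\Proj\K[\widetilde P\cap\Z^{n+1}]$, where the ring is graded by
height. The locus $X_P^\sst(v)$ is defined using the functions of degree
$j(v,1)\in L\oplus\Z$, and the GIT cell of $v\in Q$ is defined by
inclusion of these loci as above. These cells make up the \emph{GIT
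chamber decomposition} of $Q$; Remark~\ref{r:generic} compares this with
the definition by generic characters. The variety $X_P$ is the image of
the open subset of $X_{\widetilde P}$ on which some function of positive
height is nonzero, and the preimage of $X_P^\sst(v)$ is
$X_{\widetilde P}^\sst(v,1)$. By Lemma~\ref{l:semistable} for
$(\widetilde P,\widetilde\pi)$, the GIT cell of $v\in Q$ is therefore
\begin{equation}\label{e:slice}
\{v'\in L_\Q:(v',1)\in\sigma(v,1)\}.
\end{equation}
If $P$ is a cone then $\widetilde P=P\times\Q_{\geq0}$, and the two
definitions of $X_P$ and of its semistable loci agree.

\subsection{The toric Chow quotient of the dual variety}\label{s:Chow}

We turn to the action of $T_{L'}$ on $X_{C^\vee}=\Spec A$, where
$A:=\K[C^\vee\cap\Lambda^*]$. For $w\in\pi^\vee(C^\vee)$ the GIT
quotient is
\[
Y_w:=\Proj\bigoplus_{j\geq0}A_{jw},
\]
with $A_{jw}=0$ when $jw\notin L'$. It is the categorical quotient of
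$X_{C^\vee}^\sst(w)$ by $T_{L'}$ \cite[Theorem~1.10]{MFK}. In particular
it depends only on the semistable locus, and an inclusion of semistable
loci induces a morphism of quotients.

For a cone $\sigma\subseteq L_\Q$ put
$U_\sigma:=\Spec\K[\sigma^\vee\cap L^*]$.

\begin{lemma}\label{l:chart}
For every $u\in C^\vee$, the variety $U_{\pi(F_u)}$ is an open subset of
$Y_{\pi^\vee(u)}$.
\end{lemma}

\begin{proof}
Rescaling changes neither variety, so assume $u\in\Lambda^*$. The ring
of the standard chart $\chi^u\neq0$ is spanned by the fractions
$\chi^{m+ku}/\chi^{ku}$ with $m\in L^*$, $k>0$ and $m+ku\in C^\vee$. By
Lemma~\ref{l:dual}\one\ this ring is $\K[\pi(F_u)^\vee\cap L^*]$.
\end{proof}

Let $W:=C\cap(-C)$ be the smallest face of $C$. The quotient of the
dense torus of $X_{C^\vee}$ by $T_{L'}$ is the torus $T:=U_{\pi(W)}$,
which is simply $\Spec\K[L^*]$ when $C$ is pointed. The dense torus lies
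in every nonempty semistable locus. So there are $T$-equivariant maps
$T\to Y_w$, compatible with the morphisms between the quotients, and
given on charts by the natural maps $T\to U_{\pi(F_u)}$. If
$w\in\relint\pi^\vee(C^\vee)$, then $w=\pi^\vee(u)$ for some
$u\in\relint C^\vee$. In this case $F_u=W$, so $T$ is open in $Y_w$.

Choose $w_1,\dots,w_r\in\relint\pi^\vee(C^\vee)$ representing all the
semistable loci that occur in this relative interior. The inverse limit
of the $Y_{w_i}$ is the closed subscheme of their product on which the
coordinates are compatible with the morphisms between them. It contains
the diagonal copy of $T$, and \cite[Definition~3.9]{CM} singles out the
component in which this torus is dense. That definition therefore reads
as follows.

\begin{definition}\label{d:Chow}
The \emph{toric Chow quotient} $Z=X_{C^\vee}/T_{L'}$ is the closure of
the diagonal torus $T$ in $Y_{w_1}\times\dots\times Y_{w_r}$, with its
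reduced structure.
\end{definition}

The diagonal is closed in the open subset $T^r$, so $T$ is open in $Z$.
A normal separated variety that contains $T$ as a dense open subset, and
to which the action of $T$ extends, is the toric variety of a fan; its
nonempty invariant affine open subsets are the $U_\sigma$ for $\sigma$
in that fan \cite[Corollary~3.1.8 and Theorem~3.2.6]{CLS}. This applies
to the normalization $\overline Z$, whose fan is called the \emph{fan of
$Z$}. If $\pi(W)\neq0$ then the fan lies in $L_\Q/\pi(W)$, and as usual
we identify its cones with their preimages in $L_\Q$.

We are free to add factors to the product, including repeated factors
and factors from the boundary.

\begin{lemma}\label{l:extra}
For any $w_{r+1},\dots,w_s\in\pi^\vee(C^\vee)$, projection identifies
the closure of $T$ in $Y_{w_1}\times\dots\times Y_{w_s}$ with $Z$.
\end{lemma}

\begin{proof}
Each $w_j$ is a limit of points of $\relint\pi^\vee(C^\vee)$. So
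Lemma~\ref{l:semistable}\two, applied to $(C^\vee,\pi^\vee)$, gives a
morphism $Y_{w_i}\to Y_{w_j}$ with $i\leq r$. Together these define a
morphism $\prod_{i\leq r}Y_{w_i}\to\prod_{j>r}Y_{w_j}$. Its graph is
closed, contains $T$, and projects isomorphically onto
$\prod_{i\leq r}Y_{w_i}$.
\end{proof}

\subsection{Proofs of the two theorems}\label{s:proofs}

For $v\in\pi(C)$ consider the finitely generated semigroup
\[
S_v:=\sum_{F\,:\,v\in\pi(F)}\bigl(\pi(F)^\vee\cap L^*\bigr).
\]

\begin{proposition}\label{p:charts}
For each $v\in\pi(C)$, the variety $\Spec\K[S_v]$ is an invariant open
subset of $Z$ with normalization $U_{\sigma(v)}$. The fan of $Z$ is
$\{\sigma(v):v\in\pi(C)\}$.
\end{proposition}

\begin{proof}
For $i\leq r$, use Lemma~\ref{l:dual}\two\ to choose $u_i\in C^\vee$
with $\pi^\vee(u_i)=w_i$ and $v\in\pi(F_{u_i})$. Extend the list to
$u_1,\dots,u_s$ so that the $F_{u_i}$ run through exactly the faces
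whose image contains $v$, with repetitions allowed. By
Lemma~\ref{l:extra} we may regard $Z$ as the closure of $T$ in
$\prod_{i\leq s}Y_{\pi^\vee(u_i)}$. By Lemma~\ref{l:chart} this product
has the invariant affine open subset
\[
U:=\prod_{i\leq s}U_{\pi(F_{u_i})},
\]
which contains $T$. Thus $Z\cap U$ is the closure of $T$ in $U$. Its
coordinate ring is the image of the multiplication map
\[
\bigotimes_{i\leq s}\K[\pi(F_{u_i})^\vee\cap L^*]\longrightarrow\K[T],
\]
namely $\K[S_v]$.

The cone spanned by $S_v$ is
$\sum_{v\in\pi(F)}\pi(F)^\vee=\sigma(v)^\vee$. Hence the normal subring
$\K[\sigma(v)^\vee\cap L^*]$ of $\K[T]$ is integral over $\K[S_v]$. The
two rings have the same field of fractions because $T$ is open in $Z$.
So the preimage of $Z\cap U$ in $\overline Z$ is $U_{\sigma(v)}$, and
$\sigma(v)$ belongs to the fan of $Z$.

Conversely, let $\tau$ be a cone of that fan. For
$m\in\pi(C)^\vee\cap L^*$, the monomial $\chi^m$ lies in $A_0$. It is
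therefore regular on $Y_{w_1}$, and so on $U_\tau$. This shows that
$\tau\subseteq\pi(C)$. Pick $v\in\relint\tau$. By Lemma~\ref{l:relint},
the cones $\tau$ and $\sigma(v)$ of the fan share a relative interior
point, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Proposition~\ref{p:charts} to $(\widetilde P,\widetilde\pi)$, and
let $\Delta$ be the resulting fan of $X_{P'}/T_{L'}$. Its support
$\widetilde\pi(\widetilde P)$ lies at nonnegative height and has slice
$Q$ at height one. For $v\in Q$, the cone $\sigma(v,1)\in\Delta$ is the
closed cone over its own slice at height one, and by \eqref{e:slice}
that slice is the GIT cell of $v$. These finitely many closed cones
cover the part of the support at positive height, so they cover the
whole support. Every cone of $\Delta$ is therefore a face of one of
them, and $\Delta=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:affine}]
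By Proposition~\ref{p:charts} and Lemma~\ref{l:semistable}\one, the
cones in the fan of $X_{C^\vee}/T_{L'}$ are the GIT cells for $T_L$
acting on $X_C$. Applied to $(P,\pi)$ this is \two, and applied to
$(P^\vee,\pi^\vee)$ it is \one.
\end{proof}

\begin{remark}\label{r:generic}
In \cite[Definition~3.4]{CM} the decomposition of $Q$ is specified by
its open chambers. These are the classes of generic characters with the
same stable points, where $v$ is generic if all $v$-semistable points
are stable. We check that these chambers are the interiors of our
maximal cells.

A character $v$ is generic exactly when all its semistable points have
finite stabilizer, since orbits of equal dimension cannot lie in one
another's boundary. The image in $X_P$ of a point
$p\in X_{\widetilde P}$ has finite stabilizer exactly when the weights
of the monomials not vanishing at $p$ span $L_\Q\oplus\Q$, that is, when
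$\widetilde\pi(F(p))$ is full-dimensional. By Lemma~\ref{l:semistable}
and the proof of Lemma~\ref{l:relint}, it follows that $v$ is generic if
and only if $\sigma(v,1)$ is full-dimensional. Moreover, $v'$ has the
same semistable locus as $v$ if and only if
$\sigma(v',1)=\sigma(v,1)$. Since these cones form a fan,
Lemma~\ref{l:relint} shows that this means
$(v',1)\in\relint\sigma(v,1)$.
\end{remark}

\begin{remark}
The sets $U_{\sigma(v)}$ cover $\overline Z$, so the charts
$\Spec\K[S_v]$ cover $Z$. Proposition~\ref{p:charts} thus describes the
toric Chow quotient itself, and not only its fan. In particular, $Z$ is
normal if and only if $S_v=\sigma(v)^\vee\cap L^*$ for every
$v\in\pi(C)$.
\end{remark}

\end{document}
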